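\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\otimes}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dom}[1]{\Z^{#1}_{\mathrm{dom}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rings*}{Theorem on Determinantal Rings}
\newtheorem*{surj*}{Theorem on Surjectivity}
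\newtheorem*{main*}{Theorem on the Module Structure of Local Cohomology}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local cohomology of equivariant modules]{Local cohomology of equivariant modules with support in generic determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D45, 14M12}
\keywords{Local cohomology, determinantal rings, invariant ideals}

\begin{abstract}
Let $S$ be the coordinate ring of the space of $m\times n$ matrices in characteristic zero, and let $I_p$ be the ideal of $p\times p$ minors. Raicu and Weyman computed the characters of the modules $H^\bullet_{I_p}(S)$. We determine $H^\bullet_{I_p}(M)$ as an equivariant $S$--module, functorially in $M$, for every $p$ and every $M$ in a class which contains all quotients $I/J$ of invariant ideals and is closed under local cohomology. The answer is a direct sum of explicit modules indexed by permutations. As an application, we find all iterated local cohomology modules of a determinantal ring with support in ideals of minors. For matrices of rank at most $r<m$, the multiplicities are the same as for the polynomial ring of $(m+n-r)\times r$ matrices.
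\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix positive integers $m\geq n$ and a field $\K$ of characteristic zero. Let $S$ be the polynomial ring in the entries of a generic $m\times n$ matrix, and let $I_p$ be its ideal of $p\times p$ minors. The group $\GL=\GL_m\times\GL_n$ acts on the local cohomology modules $H^\bullet_{I_p}(S)$, whose characters were computed by Raicu and Weyman \cite{RW}, following the case $p=n$ in \cite{RWW}. This paper extends their theorem in two ways at once. We replace $S$ by any quotient $I/J$ of $\GL$--invariant ideals, and we describe the local cohomology as an $S$--module.

Earlier extensions of \cite{RW} are of two kinds. In the first, the coefficients are $\mc D$--modules. L\H{o}rincz and Raicu \cite{LR} found the $\mc D$--module structure of the iterated local cohomology of $S$. Perlman determined the Hodge and weight filtrations on $H^\bullet_{I_p}(S)$, and treated Schubert varieties as supports \cite{P1,P2,P3}. In the second, the coefficients are thickenings $S/J$, but the support is the maximal ideal $I_1$, so that local duality applies. Raicu \cite{Rai} computed the characters for all invariant $J$, and the module structure was studied for powers of maximal minors in \cite{Sim,LP}. For $p>1$, the modules $H^\bullet_{I_p}(S/J)$ are in general neither $\mc D$--modules nor duals of finitely generated modules.

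We write $S=\Sym(F\oo G)$, where $\dim F=m$ and $\dim G=n$. We order the set $\dom{k}$ of non-increasing sequences in $\Z^k$ componentwise, and denote Schur functors by $S_\la$. The ring $S$ is the direct sum of the representations $S_xF\oo S_xG$, for $x$ a partition with at most $n$ parts. By \cite{DEP}, the ideal generated by one of them is
\begin{equation}\label{eq:DEP}
I_x=\bigoplus_{y\geq x}S_yF\oo S_yG.
\end{equation}

Let $O_r$ be the variety of matrices of rank exactly $r$, where $r\leq n$ and $r<m$. For $0\leq s\leq r$, Bott's theorem gives the following description of the $S$--module $R_s=H^{(r-s)(m+n-2r)}(O_r,\mc O_{O_r})$:
\begin{equation}\label{eq:Rs}
R_s=\bigoplus_{\la\in\Lambda_s}S_{\la(s,m)}F\oo S_{\la(s,n)}G,\qquad
\Lambda_s=\{\la\in\dom r:\la_s\geq s-r,\ \la_{s+1}\leq s-m\}.
\end{equation}
Here $\la(s,k)=(\la_1,\dots,\la_s,(s-r)^{k-r},\la_{s+1}+k-r,\dots,\la_r+k-r)$, an exponent indicates a repeated entry, and conditions on $\la_0$ or $\la_{r+1}$ are omitted. The module $R_r$ is the determinantal ring $S/I_{r+1}$. We write $\binom ab_q$ for the Gauss polynomial.

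\begin{rings*}[Theorem~\ref{thm:rings}]
For $1\leq p\leq t\leq r$, each $H^j_{I_p}(R_t)$ is a direct sum of copies of the $S$--modules $R_0,\dots,R_{p-1}$, with multiplicities given by
\[
\sum_j[H^j_{I_p}(R_t)]\cdot q^j=\sum_{s=0}^{p-1}[R_s]\cdot q^{(t-p+1)^2+(t-s)(m+n-2r)}\cdot\binom{r-s}{t-s}_{q^2}\cdot\binom{t-s-1}{p-s-1}_{q^2}.
\]
\end{rings*}

For $t=r=n$ this is the formula of \cite[Thm.~6.1]{RW}, and for $r=n$ it is that of \cite[Thm.~1.1]{LR}. The multiplicities depend on $m$ and $n$ only through $m+n$. The iterated local cohomology of the singular ring $S/I_{r+1}$ therefore has the same multiplicities as that of the polynomial ring of $(m+n-r)\times r$ matrices.

Our calculation is functorial, so it also describes induced maps. The case $p=1$ of the next statement is dual to the theorem on the growth of $\Ext$ modules \cite[Thm.~4.2]{RW}.

\begin{surj*}[Theorem~\ref{thm:surj}]
Let $y$ be a partition, let $c\geq0$, and let $x_i=\min(y_i,c)$. The maps $H^j_{I_p}(S/I_y)\to H^j_{I_p}(S/I_x)$ are surjective for all $j$ and $p$.
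\end{surj*}

Both results follow from our main theorem, for which we need more notation. Let $D^i=H^i(O_n,\mc O_{O_n})$. For $m>n$, the non-zero $D^i$ are the modules (\ref{eq:Rs}) with $r=n$, and $D^0=S$. For $m=n$, the only non-zero one is $D^0=S_{\det}=\bigoplus_{\la\in\dom n}S_\la F\oo S_\la G$. In both cases, the constituents are indexed by weights $\la\in\dom n$. A set $\X\subseteq\dom n$ is \defi{convex} if it contains every weight lying between two of its elements. For such a set, the constituents of $D^i$ with $\la\in\X$ form a subquotient $S$--module $D^i(\X)$. If $J\subseteq I$ are invariant ideals, then $I/J=D^0(\X)$, where $\X$ is the set of partitions that occur in $I$ but not in $J$.

For $\sigma\in\mathfrak S_n$, let $\ell(\sigma)$ be its number of inversions, and set
\[
\Des(\sigma)=\{i:\sigma(i)>\sigma(i+1)\},\qquad d(\sigma)=2\ell(\sigma)+|\Des(\sigma)|,\qquad \la^\sigma_i=\la_{\sigma(i)}-\sigma(i)+i.
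\]
Let $\Sigma_p$ consist of the identity and of the permutations whose descent set is an interval $[p,l]=\{p,\dots,l\}$, with $p\leq l<n$. Writing $\nu[l]=(\infty^l,\nu_{l+1},\dots,\nu_n)$, we define
\begin{equation}\label{eq:ab}
\big(a_\sigma(\la),b_\sigma(\la)\big)=
\begin{cases}
(\la,\ \la[p]) & \text{if }\sigma=\mathrm{id},\\
(\la^\sigma[l],\ \la^\sigma[l+1]) & \text{if }\Des(\sigma)=[p,l].
\end{cases}
\end{equation}
We say that $(\infty^l,z)$ belongs to $\X$ if $(c^l,z)\in\X$ for all $c\gg0$, and we let
\[
\X^0_\sigma=\{\la:a_\sigma(\la)\in\X,\ b_\sigma(\la)\notin\X\},\qquad
\X^1_\sigma=\{\la:a_\sigma(\la)\notin\X,\ b_\sigma(\la)\in\X\}.
\]
These are again convex subsets of $\dom n$.

\begin{main*}[Theorem~\ref{thm:main}]
Let $J\subseteq I\subseteq S$ be invariant ideals, and write $I/J=D^0(\X)$ as above. For all $1\leq p\leq n$ and all $j$, there is an isomorphism of $\GL$--equivariant $S$--modules
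\[
H^j_{I_p}(I/J)\simeq\bigoplus_{\sigma\in\Sigma_p}\Big(D^{j-d(\sigma)}(\X^0_\sigma)\oplus D^{j-d(\sigma)-1}(\X^1_\sigma)\Big),
\]
which is natural in the pair $(I,J)$.
\end{main*}

For example, when $m=n=4$, the quotient by the symbolic power $I_3^{(c)}$ corresponds to $\X=\{\la_4\geq0,\ \la_3+\la_4<c\}$. For $p=2$ and $j=5$, the permutations that contribute are $1423$ and $2314$, and we get
\[
H^5_{I_2}(S/I_3^{(c)})\simeq D^0(\{\la_3\geq-1,\ \la_2+\la_3\leq c-3\})\oplus D^0(\{\la_4\geq0,\ \la_1+\la_4\leq c-3\}).
\]
For $c\geq3$ the two summands have constituents in common, so the splitting is not forced by the character.

Theorem~\ref{thm:main} is more general than the statement above. It applies to every equivariant module whose constituents have a common core (see Section~\ref{subsec:bott}), with no assumption of finite generation or of multiplicity one. This class is closed under local cohomology, so the theorem can be iterated. We do not obtain a formula for equivariant modules in which different cores interact, nor one in positive characteristic.

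The proof reduces to square matrices, where the relevant modules are representations of the poset $\dom n$. We first treat the injective representations $E_v$, by filtering them with the subquotients introduced in \cite{RW} and using the parity of the cohomological degrees. This step adapts arguments from \cite{RW} and \cite{Rai}, and the local cohomology of the subquotients was already studied in \cite[Sec.~4]{LR}. The main new step is to let $v$ vary. For each $\la$ we obtain a complex of functors of $v$, which turns out to be formal. Multiplication by linear forms acts on these complexes through units of a single finite dimensional algebra, and all these units can be normalized to $1$ simultaneously. We note that the statistic $d(\sigma)$ also governs the cohomology of line bundles on wonderful group compactifications, by work of Kato \cite{Kato} and Tchoudjem \cite{Tch}.

Section~\ref{sec:prelim} relates equivariant modules to representations of posets, and explains how to push them forward from a product of Grassmannians. In Sections~\ref{sec:J} and~\ref{sec:E} we compute the local cohomology of the subquotients $J_z$ and of the modules $E_v$. The main theorem is proved in Section~\ref{sec:main}, and its two applications are in Section~\ref{sec:appl}.

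\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and permutations}\label{subsec:weights}

For $\la\in\Z^k$ we let $|\la|=\sum\la_i$, $\la_{>l}=(\la_{l+1},\dots,\la_k)$ and $B(\la)=\{\la_i-i:1\leq i\leq k\}$. A dominant weight $\la$ is determined by $B(\la)$. For dominant weights, we write $\la\lessdot\mu$ if $\mu$ is obtained by adding $1$ to one entry of $\la$. Equivalently, $B(\mu)$ is obtained from $B(\la)$ by replacing one element $b$ with $b+1$. A \defi{square} $(\la;\kappa^1,\kappa^2;\mu)$ consists of dominant weights with $\kappa^1\neq\kappa^2$ and $\la\lessdot\kappa^a\lessdot\mu$ for $a=1,2$.

\begin{lemma}\label{lem:poset}
(a) Giving a functor on the poset $\dom k$ is equivalent to giving objects indexed by weights, and morphisms indexed by pairs $\la\lessdot\mu$, such that all squares commute.

(b) Let $f_{\mu\la}$ be elements of a group, indexed by the pairs $\la\leq\mu$ in a directed poset, such that $f_{\nu\mu}f_{\mu\la}=f_{\nu\la}$. Then there are elements $h_\la$ with $h_\mu f_{\mu\la}h_\la^{-1}=1$ for all $\la\leq\mu$.
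\end{lemma}

\begin{proof}
(a) Saturated chains with fixed endpoints are standard tableaux of a fixed skew shape. Any two of these are connected by a sequence of exchanges of consecutive entries, and each exchange corresponds to a square.

(b) Fix an element $o$ of the poset, and let $h_\la=f_{\nu o}^{-1}f_{\nu\la}$ for any $\nu\geq o,\la$. This is independent of $\nu$, and $h_\mu f_{\mu\la}=h_\la$.
\end{proof}

We use the notation $\la^\sigma$, $\Sigma_p$ and (\ref{eq:ab}) for weights of any length. We have $(\la^\sigma)^\tau=\la^{\sigma\tau}$, and for dominant $\la$
\begin{equation}\label{eq:des}
\la^\sigma_i<\la^\sigma_{i+1}\iff i\in\Des(\sigma).
\end{equation}
For $p\leq l$, let $U(l,p)$ be the set of $\tau\in\mathfrak S_l$ with $\tau(1)<\dots<\tau(p)>\dots>\tau(l)$. If such a $\tau$ satisfies $\tau(l)>s$, then $s<p$. For $0\leq s<p$ we have
\begin{equation}\label{eq:unimodal}
\sum_{\tau\in U(l,p),\ \tau(l)>s}q^{2\ell(\tau)+l-p+1}=q^{(l-p+1)^2}\cdot\binom{l-s-1}{p-s-1}_{q^2}.
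\end{equation}
Indeed, $\tau$ is determined by $\{l-\tau(i):i>p\}$. This is an arbitrary subset of $[1,l-s-1]$ with $l-p$ elements, and the sum of its elements is $\ell(\tau)$.

\subsection{Pieri operators and diagonal modules}\label{subsec:diagonal}

An \defi{equivariant module} is an $S$--module with a compatible rational action of $\GL$. Let $W=F\oo G$, and let $V=S_\la F\oo S_{\bar\la}G$ be irreducible. By Pieri's rule, $W\oo V$ is the direct sum of the representations $V'=S_\mu F\oo S_{\bar\mu}G$ with $\la\lessdot\mu$ and $\bar\la\lessdot\bar\mu$. An embedding $V'\to W\oo V$, which is unique up to a scalar, yields for every equivariant module $M$ a \defi{Pieri operator}
\[
\Hom_{\GL}(V,M)\longrightarrow\Hom_{\GL}(V',M).
\]
These operators are natural in $M$, and they determine the multiplication $W\oo M\to M$. This point of view is familiar from the study of homogeneous vector bundles by quivers with relations (see \cite{OR}). We need only one relation.

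\begin{lemma}\label{lem:relation}
Let $(\la;\kappa^1,\kappa^2;\mu)$ and $(\bar\la;\bar\kappa^1,\bar\kappa^2;\bar\mu)$ be squares in $\dom m$ and $\dom n$. Let $\pi_{ab}$ be the composition of Pieri operators leading from $S_\la F\oo S_{\bar\la}G$ to $S_\mu F\oo S_{\bar\mu}G$ through $S_{\kappa^a}F\oo S_{\bar\kappa^b}G$. There are scalars $c_{ab}$, with $c_{11}\neq0$, such that $\sum_{a,b}c_{ab}\pi_{ab}=0$ on every equivariant module.
\end{lemma}

\begin{proof}
The space $\Hom_{\GL(F)}(S_\mu F,F\oo F\oo S_\la F)$ has a basis $r_1,r_2$ corresponding to $\kappa^1,\kappa^2$. By Schur--Weyl duality, the involution $\iota$ exchanging the two copies of $F$ acts in this basis by Young's seminormal form (see \cite{OV}). Its diagonal entries are $\pm1/h$, where $h\geq2$ is the difference between the contents of the two added boxes. The product of its other two entries is $1-1/h^2$. Thus all four entries are non-zero.

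Define $\bar r_1,\bar r_2,\bar\iota$ in the same way for $G$. Then $r_a\oo\bar r_b$ induces a non-zero multiple of $\pi_{ab}$. The element $r_1\oo\bar r_2-\iota r_1\oo\bar\iota\bar r_2$ is skew-symmetric in the two copies of $W$, so it induces zero on every $S$--module. Its coefficient of $r_1\oo\bar r_1$ is non-zero.
\end{proof}

We write $S^{(k)}$ for the ring $S$ in the case $m=n=k$, and $V_\la$ for the constituent $S_\la F\oo S_\la G$ of $S^{(k)}_{\det}$. An equivariant $S^{(k)}$--module $N$ is \defi{diagonal} if each of its constituents is isomorphic to some $V_\la$, and we then let $N_\la=\Hom_{\GL}(V_\la,N)$. By (\ref{eq:DEP}), the Pieri operator from $V_\la$ to $V_\mu$ is non-zero on $S^{(k)}_{\det}$ whenever $\la\lessdot\mu$. We normalize it so that it sends the inclusion of $V_\la$ to the inclusion of $V_\mu$.

A \defi{representation} of a poset is a functor from it to vector spaces. For a convex set $\X$, we let $\K[\X]$ be the representation with value $\K$ on $\X$, value $0$ elsewhere, and identity maps within $\X$.

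\begin{proposition}\label{prop:equiv}
The functor $N\mapsto(N_\la)$ is an equivalence between diagonal $S^{(k)}$--modules and representations of $\dom k$. Under this equivalence, multiplication by $\det$ is given by the structure maps $N_\la\to N_{\la+(1^k)}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:relation} to two copies of the same square. On a diagonal module we have $\pi_{12}=\pi_{21}=0$. Evaluating the relation on $S^{(k)}_{\det}$ gives $c_{22}=-c_{11}$. Hence, on all equivariant modules,
\begin{equation}\label{eq:square}
\pi_{11}-\pi_{22}\text{ is a fixed linear combination of }\pi_{12}\text{ and }\pi_{21}.
\end{equation}
By Lemma~\ref{lem:poset}(a), a diagonal module therefore defines a representation. The resulting functor is exact, commutes with direct sums, and is fully faithful. Every representation is the cokernel of a map between direct sums of the projectives $\K[\{\la\geq x\}]$. These come from submodules of $S^{(k)}_{\det}$, so the functor is an equivalence. The last assertion holds for submodules of $S^{(k)}_{\det}$, and hence for quotients of their direct sums.
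\end{proof}

From now on we identify diagonal modules with representations. In particular, each $\K[\X]$ is a subquotient of $S^{(k)}_{\det}=\K[\dom k]$.

\subsection{Grassmannians and Bott's theorem}\label{subsec:bott}

Let $\GG(k,F)$ be the Grassmannian of $k$--dimensional quotients of $F$, with tautological quotient bundle $\mc Q_F$ and sub-bundle $\mc R_F$. Bott's theorem \cite[Ch.~4]{Wey} says the following, for $\la\in\dom k$ and $\alpha\in\dom{m-k}$. If the concatenation $(\la,\alpha)$ equals $\mu^\pi$ for some $\mu\in\dom m$ and $\pi\in\mathfrak S_m$, then the only cohomology of $S_\la\mc Q_F\oo S_\alpha\mc R_F$ is $S_\mu F$, in degree $\ell(\pi)$. Otherwise, all its cohomology vanishes.

Fix $0\leq k\leq n$, $\alpha\in\dom{m-k}$ and $\beta\in\dom{n-k}$, and let $\GG=\GG(k,F)\times\GG(k,G)$. A diagonal $S^{(k)}$--module $N$ gives rise to a sheaf
\[
\widetilde N=\bigoplus_{\la\in\dom k}N_\la\oo(S_\la\mc Q_F\oo S_\alpha\mc R_F)\oo(S_\la\mc Q_G\oo S_\beta\mc R_G)
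\]
of modules over $\Sym(\mc Q_F\oo\mc Q_G)$, and hence over $S$. We define equivariant $S$--modules
\[
D^i(N)=D^i_{\alpha,\beta}(N)=H^i(\GG,\widetilde N).
\]
They are annihilated by $I_{k+1}$. We call $\la$ \defi{regular} if the bundle accompanying $N_\la$ has non-zero cohomology. This cohomology is then an irreducible representation $V^{\alpha,\beta}_\la$, lying in a single degree $\delta(\la)$. Thus
\[
D^i(N)=\bigoplus_{\delta(\la)=i}N_\la\oo V^{\alpha,\beta}_\la,
\]
and each functor $D^i$ is exact.

Suppose that $\alpha=0$ and $\beta=0$. The variety $O_k$ is affine over $\GG$, and it is obtained by inverting the determinant in $\Sym(\mc Q_F\oo\mc Q_G)$. Hence $D^i(S^{(k)}_{\det})=H^i(O_k,\mc O_{O_k})$. For $k=r<m$, the regular weights are those in the sets $\Lambda_s$, and $\delta=(r-s)(m+n-2r)$ on $\Lambda_s$. This gives (\ref{eq:Rs}). The inclusion $S/I_{r+1}\subseteq R_r$ is an equality because the characters agree. For $k=n$, the module $D^i(\K[\X])$ is the subquotient $D^i(\X)$ of the Introduction.

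\begin{lemma}\label{lem:push}
Let $\la$ and $\mu$ be regular weights.

(a) Either tensor factor of $V^{\alpha,\beta}_\la$ determines $\la$. The representation $V^{\alpha,\beta}_\mu$ occurs in $W\oo V^{\alpha,\beta}_\la$ if and only if $\la\lessdot\mu$, and in this case $\delta(\la)=\delta(\mu)$.

(b) If $\la\lessdot\mu$, then the corresponding Pieri operator can be normalized so that, for every $N$, it acts on $D^{\delta(\la)}(N)$ as the structure map $N_\la\to N_\mu$.

(c) Every equivariant module $M$ whose constituents are among the $V^{\alpha,\beta}_\la$ is isomorphic to $\bigoplus_iD^i(N^i)$, where $N^i$ is supported on the regular weights with $\delta=i$.
\end{lemma}

\begin{proof}
(a) The sets $B$ attached to the two highest weights of $V^{\alpha,\beta}_\la$ are $B(\la)\sqcup C_\alpha$ and $B(\la)\sqcup C_\beta$, where $C_\alpha=\{\alpha_i-k-i\}$ and $C_\beta=\{\beta_i-k-i\}$. Each of them determines $\la$. If $B(\mu)\sqcup C_\alpha$ arises from $B(\la)\sqcup C_\alpha$ by replacing $b$ with $b+1$, then $b\in B(\la)$, so $\la\lessdot\mu$. The converse is clear. Such a replacement does not change the relative order of the elements, so it preserves $\delta$.

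(b) The component from $\la$ to $\mu$ of the multiplication $W\oo\widetilde N\to\widetilde N$ is the tensor product of three maps. These are the structure map of $N$, the surjection
\[
\theta:F\oo S_\la\mc Q_F\oo S_\alpha\mc R_F\longrightarrow S_\mu\mc Q_F\oo S_\alpha\mc R_F,
\]
and the analogue of $\theta$ for $G$. The kernel of $\theta$ is filtered by irreducible bundles whose weights are obtained from $(\la,\alpha)$ by increasing one entry, other than the one increased in $\mu$. By Bott's theorem, their cohomology does not contain the representation given by the target of $\theta$. It follows that $\theta$ is surjective on cohomology. The same holds for $G$, and we conclude by the K\"unneth formula.

(c) By (a), the isotypic components with $\delta=i$ form a submodule $M^i$. Let $N^i_\la=\Hom_{\GL}(V^{\alpha,\beta}_\la,M^i)$ for regular $\la$, let $N^i_\la=0$ otherwise, and use the operators from (b) as structure maps. We must check that squares commute. This is clear unless both ends of the square are regular. In that case, the two middle weights are regular as well, and we can apply Lemma~\ref{lem:relation}. By (a), the operators $\pi_{12}$ and $\pi_{21}$ vanish on $M^i$ and on $D^i(S^{(k)}_{\det})$. Evaluating the relation on the latter gives $c_{22}=-c_{11}$, so $\pi_{11}=\pi_{22}$ on $M^i$. Thus $N^i$ is a representation. The modules $M^i$ and $D^i(N^i)$ have the same Pieri operators, so they are isomorphic.
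\end{proof}

Borrowing a term from the theory of $\mathfrak{gl}(m|n)$ \cite{GS}, we call $(B(\mu)\setminus B(\nu),\,B(\nu)\setminus B(\mu))$ the \defi{core} of $S_\mu F\oo S_\nu G$. Every core equals $(C_\alpha,C_\beta)$ for a unique triple $(k,\alpha,\beta)$, and the representations with this core are exactly the $V^{\alpha,\beta}_\la$. Part (c) therefore describes all equivariant modules whose constituents have a common core.

\subsection{Computing local cohomology via push-forward}\label{subsec:push}

Choose equivariant minimal free resolutions of the modules $S/I_p^c$, together with equivariant comparison maps. Let $\Gamma^\bullet$ be the direct limit of their duals. It is a bounded complex of flat equivariant modules, and $H^j_{I_p}(M)=H^j(\Gamma^\bullet\oo_SM)$ for every equivariant $M$. We also write $I_p$ for the ideal of $p\times p$ minors in $S^{(k)}$.

\begin{proposition}\label{prop:push}
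Let $p\leq k$, and let $N$ be a diagonal $S^{(k)}$--module such that $D^a(N)=0$ for $a\neq i$. Assume that all the modules $H^b_{I_p}(N)$ are diagonal. Then there are isomorphisms of equivariant $S$--modules, natural in $N$,
\[
H^j_{I_p}(D^i(N))\simeq\bigoplus_bD^{i+j-b}\big(H^b_{I_p}(N)\big).
\]
\end{proposition}

\begin{proof}
Consider the complex $\Gamma^\bullet\oo_S\widetilde N$ of homogeneous sheaves on $\GG$. Each $\Gamma^b$ is a direct limit of finite free modules, so $H^a(\GG,\Gamma^b\oo_S\widetilde N)=\Gamma^b\oo_SD^a(N)$. The hypercohomology of the complex in degree $i+j$ is therefore $H^j_{I_p}(D^i(N))$.

The ideal $I_p\subset S$ generates the ideal of $p\times p$ minors in $\Sym(\mc Q_F\oo\mc Q_G)$. Hence the cohomology sheaves of the complex are the sheaves attached to the modules $H^b_{I_p}(N)$. We obtain a spectral sequence of equivariant $S$--modules
\[
E_2^{a,b}=D^a\big(H^b_{I_p}(N)\big)\Longrightarrow H^{a+b-i}_{I_p}(D^i(N)).
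\]
It degenerates, because $V^{\alpha,\beta}_\la$ occurs only in the column $a=\delta(\la)$. By Lemma~\ref{lem:push}(a), the isotypic components of the abutment with a given value of $\delta$ form a submodule. This splits the filtration canonically.
\end{proof}

\section{Local cohomology of the subquotients $J_z$}\label{sec:J}

In this section and the next we assume that $m=n$, and we fix $1\leq p\leq n$. For $0\leq l<n$ and $z\in\dom{n-l}$, let
\[
J_z=\K[\{\la\in\dom n:\la_{>l}=z\}].
\]
Up to a twist by a power of the determinant, this is the module $J_{x,l}$ of \cite{RW}, with $x=(z_1^l,z)$. The following is a version of \cite[Lemma~3.2]{RW}.

\begin{lemma}\label{lem:J}
Let $N=\det^{z_1}\cdot S^{(l)}$, which for $l=0$ means $N=\K$. Then $D^0_{z,z}(N)\simeq J_z$, and $D^a_{z,z}(N)=0$ for $a\neq0$. In particular, $I_{l+1}J_z=0$.
\end{lemma}

\begin{proof}
The weights $\gamma$ occurring in $N$ are exactly those for which $(\gamma,z)$ is dominant. This gives the vanishing, and shows that $D^0_{z,z}(N)$ is diagonal with the same character as $J_z$. By Lemma~\ref{lem:push}(b), its structure maps within the support are non-zero. The support is directed, so Lemma~\ref{lem:poset}(b) allows us to rescale all of them to $1$.
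\end{proof}

\begin{theorem}\label{thm:J}
Suppose that $p\leq l<n$. The modules $H^j_{I_p}(J_z)$ are diagonal, and
\[
\dim H^j_{I_p}(J_z)_\la=\#\{\sigma\in\mathfrak S_n:\Des(\sigma)=[p,l],\ (\la^\sigma)_{>l}=z,\ d(\sigma)=j\}.
\]
In particular, they vanish unless $j>0$ and $j\equiv l-p+1\pmod2$.
\end{theorem}

\begin{proof}
For $\gamma\in\dom l$, let $s=\#\{i:\gamma_i-i\geq-l\}$. For square matrices, \cite[Thm.~6.1]{RW} states that the modules $H^b_{I_p}(S^{(l)})$ are diagonal, and that $\sum_b\dim H^b_{I_p}(S^{(l)})_\gamma\cdot q^b$ is the right side of (\ref{eq:unimodal}) if $s<p$, and is zero otherwise. The condition $\tau(l)>s$ is equivalent to $\gamma^\tau_l<0$. Twisting by $\det^{z_1}$, we get for $N$ as in Lemma~\ref{lem:J}
\[
\dim H^b_{I_p}(N)_\gamma=\#\{\tau\in U(l,p):\gamma^\tau_l<z_1,\ b=2\ell(\tau)+l-p+1\}.
\]

We now apply Proposition~\ref{prop:push}. The weight $\gamma$ is regular if and only if $(\gamma,z)=\la^\pi$ for a dominant $\la$. In that case $V^{z,z}_\gamma=V_\la$ and $\delta(\gamma)=2\ell(\pi)$. By (\ref{eq:des}), the permutations $\pi$ that arise for a given $\la$ are those which increase on $[1,l]$ and on $[l+1,n]$, and satisfy $(\la^\pi)_{>l}=z$.

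Every $\sigma$ that increases on $[l+1,n]$ factors uniquely as $\pi\tau$, with $\pi$ increasing on both intervals and $\tau\in\mathfrak S_l$. We then have $\ell(\sigma)=\ell(\pi)+\ell(\tau)$ and $\la^\sigma=(\gamma^\tau,z)$. By (\ref{eq:des}), the conditions $\tau\in U(l,p)$ and $\gamma^\tau_l<z_1$ together say that $\Des(\sigma)=[p,l]$. The corresponding cohomological degree is $b+2\ell(\pi)=d(\sigma)$.
\end{proof}

\section{Local cohomology of the modules $E_v$}\label{sec:E}

An \defi{extended weight} of \defi{level} $l$ is a sequence $u=(\infty^l,z)$, with $0\leq l\leq n$ and $z\in\dom{n-l}$. We order extended weights componentwise. For $\sigma\in\Sigma_p$, the maps $a_\sigma\leq b_\sigma$ of (\ref{eq:ab}) take dominant weights to extended weights, and they preserve the order. For a diagonal module $M$ and extended weights $u,v$, we let
\[
M_u=\varinjlim_{\la\leq u}M_\la,\qquad E_v=\K[\{\la\in\dom n:\la\leq v\}].
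\]
The weights $(c^l,z)$ are cofinal in this limit, so $M\mapsto M_u$ is exact. The space of morphisms of diagonal modules $M\to E_v$ is $(M_v)^*$. Hence $E_v$ is an injective diagonal module. Moreover, the morphisms $E_v\to E_{v'}$ are the multiples of the projection if $v'\leq v$, and are zero otherwise.

Let $\mc F$ be the abelian category of contravariant functors from the poset of extended weights to vector spaces. By the last remark, these are the same as $\K$--linear functors on the category of finite direct sums of modules $E_v$. We define $e_u\in\mc F$ by
\[
e_u(v)=(E_v)_u=\begin{cases}\K&\text{if }u\leq v,\\0&\text{otherwise.}\end{cases}
\]
Since $\Hom_{\mc F}(\Psi,e_u)=\Psi(u)^*$, the object $e_u$ is injective, and
\begin{equation}\label{eq:hom}
\Hom_{\mc F}(e_u,e_{u'})=\begin{cases}\K&\text{if }u\leq u',\\0&\text{otherwise.}\end{cases}
\end{equation}
In the first case there is a canonical generator. It is surjective, and compositions of canonical maps are canonical.

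\begin{theorem}\label{thm:E}
(a) Each module $H^j_{I_p}(E_v)$ is diagonal, and all its structure maps are surjective.

(b) For $\la\in\dom n$, the functor $v\mapsto H^j_{I_p}(E_v)_\la$ is isomorphic in $\mc F$ to
\[
\bigoplus_{\sigma\in\Sigma_p,\ d(\sigma)=j}\ker\big(e_{a_\sigma(\la)}\to e_{b_\sigma(\la)}\big).
\]
\end{theorem}

\begin{proof}
If $v$ has level $n$, then $E_v=S_{\det}$, and its local cohomology vanishes. Fix a level $l<n$. For a convex set $Z\subseteq\dom{n-l}$ that is bounded above, let $J_Z=\K[\{\la:\la_{>l}\in Z\}]$. The modules $E_v$ of level $l$ have this form. The conditions $|\la_{>l}|\geq c$ define an exhaustive filtration of $J_Z$, which is zero for $c\gg0$. Its successive quotients are the finite direct sums
\begin{equation}\label{eq:gr}
\bigoplus_{z\in Z,\ |z|=c}J_z.
\end{equation}

If $l<p$, then $J_Z$ is $I_p$--torsion by Lemma~\ref{lem:J}, so its only local cohomology is $H^0_{I_p}(J_Z)=J_Z$. If $l\geq p$, then by Theorem~\ref{thm:J} the modules $H^j_{I_p}(J_Z)$ are diagonal, and they vanish unless $j>0$ and $j\equiv l-p+1\pmod 2$. In both cases,
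\begin{equation}\label{eq:exact}
\text{each }H^j_{I_p}\text{ preserves short exact sequences of modules }J_Z\text{ with the same }l.
\end{equation}

(a) Multiplication by $\det$ on $E_v$ is an isomorphism of $S$--modules $E_v\simeq E_{v+(1^n)}$, followed by the projection onto $E_v$. By (\ref{eq:exact}), it is surjective on $H^j_{I_p}(E_v)$. If $\la\lessdot\mu$, then the structure map from $\mu-(1^n)$ to $\mu$ factors through $\la$. The conclusion follows from Proposition~\ref{prop:equiv}.

(b) For $j=0$, the functor agrees with $e_\la$ on the levels smaller than $p$, and it vanishes on the others. It is therefore $\ker(e_\la\to e_{\la[p]})$, which is the term for $\sigma=\mathrm{id}$.

Let $j>0$. Suppose that $v'\leq v$, that $v$ has level $l$, and that $v'$ has smaller level. For $c\gg0$, the projection $E_v\to E_{v'}$ factors through $E_{v''}$, where $v''=(\infty^{l-1},c,v_{>l})$. One of $H^j_{I_p}(E_v)$ and $H^j_{I_p}(E_{v''})$ is zero, by the vanishing statements above. Hence the projection induces zero on $H^j_{I_p}$. Our functor is therefore the direct sum of its restrictions to the levels $l=p,\dots,n-1$, each extended by zero.

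Fix such an $l$. The filtration of $E_v$ considered above is natural in $v$. By (\ref{eq:gr}) and (\ref{eq:exact}), the restriction of our functor to level $l$ has a filtration with quotients
\[
\bigoplus_{|z|=c}H^j_{I_p}(J_z)_\la\oo g_z,
\]
where $g_z$ is the restriction of $e_{(\infty^l,z)}$ to level $l$. By Theorem~\ref{thm:J}, only finitely many of these quotients are non-zero. Each $g_z$ is injective among functors on level $l$, for the same reason that $e_u$ is injective in $\mc F$. Hence the filtration splits. For $u=(\infty^l,z)$, the extension by zero of $g_z$ is $\ker(e_u\to e_{u[l+1]})$. The formula now follows from Theorem~\ref{thm:J}.
\end{proof}

\section{The module structure of local cohomology}\label{sec:main}

For a diagonal module $N$ and $\sigma\in\Sigma_p$, we define diagonal modules $N^0_\sigma$ and $N^1_\sigma$ by
\[
(N^0_\sigma)_\la=\ker\big(N_{a_\sigma(\la)}\to N_{b_\sigma(\la)}\big),\qquad
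(N^1_\sigma)_\la=\coker\big(N_{a_\sigma(\la)}\to N_{b_\sigma(\la)}\big),
\]
with the structure maps induced by those of $N$. If $N=\K[\X]$, then $N^\eps_\sigma=\K[\X^\eps_\sigma]$. We begin with square matrices.

\begin{theorem}\label{thm:square}
Let $m=n$ and $1\leq p\leq n$. For every diagonal module $N$, there is an isomorphism of equivariant $S$--modules, natural in $N$,
\[
H^j_{I_p}(N)\simeq\bigoplus_{\substack{\sigma\in\Sigma_p,\ \eps\in\{0,1\}\\ d(\sigma)+\eps=j}}N^\eps_\sigma.
\]
\end{theorem}

\begin{proof}
For an irreducible representation $V$, define a bounded complex in $\mc F$ by
\[
\Psi_V(v)=\Hom_{\GL}(V,\Gamma^\bullet\oo_SE_v).
\]
By Theorem~\ref{thm:E}(a), it is acyclic unless $V$ is one of the $V_\la$. We abbreviate $\Psi_{V_\la}$ to $\Psi_\la$. For $\la\lessdot\mu$, the Pieri operator is a map of complexes $\Psi_\la\to\Psi_\mu$. By (\ref{eq:square}), the difference of the two compositions around a square is a sum of maps factoring through acyclic complexes. Hence all squares commute in the derived category $D^b(\mc F)$.

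We compare $\Psi_\la$ with the bounded complex of injectives
\[
C(\la)=\bigoplus_{\sigma\in\Sigma_p}\big(e_{a_\sigma(\la)}\longrightarrow e_{b_\sigma(\la)}\big),
\]
where the summand indexed by $\sigma$ lies in degrees $d(\sigma)$ and $d(\sigma)+1$. For $\la\leq\mu$, the canonical maps between corresponding terms define a map of complexes $\eta:C(\la)\to C(\mu)$.

\smallskip
\emph{Step 1: $\Psi_\la\simeq C(\la)$ in $D^b(\mc F)$.}
The canonical maps are surjective, so by Theorem~\ref{thm:E}(b) the two complexes have isomorphic cohomology objects $H^j$. These objects have injective dimension at most one. The obstructions to splitting the truncation triangles of either complex lie in the groups $\Ext^{j-i+1}_{\mc F}(H^j,H^i)$ with $i<j$, and these groups vanish. Each complex is therefore isomorphic to $\bigoplus_jH^j[-j]$. We choose isomorphisms $\phi_\la:\Psi_\la\to C(\la)$.

\smallskip
\emph{Step 2: the algebra $A$.}
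We say that $\mu$ \defi{interlaces} $\la$ if $\mu_1\geq\la_1\geq\mu_2\geq\la_2\geq\dots\geq\mu_n\geq\la_n$. This holds if $\la=\mu$, if $\la\lessdot\mu$, or if $\la$ and $\mu$ are the ends of a square. For an interlacing pair we have
\begin{equation}\label{eq:interlace}
\la_t-t\leq\mu_{t'}-t'\iff t\geq t'.
\end{equation}
The $i$-th entry of $a_\sigma(\la)$ or $b_\sigma(\la)$ is either $\infty$ or $\la_{\sigma(i)}-\sigma(i)+i$, and which of the two occurs does not depend on $\la$. By (\ref{eq:hom}) and (\ref{eq:interlace}), the existence of a non-zero map from a given term of $C(\la)$ to a given term of $C(\mu)$ is independent of the interlacing pair $(\la,\mu)$.

Thus maps of complexes $C(\la)\to C(\mu)$, and homotopies between them, are matrices of scalars subject to conditions that do not depend on the pair. Composition is matrix multiplication. Morphisms in $D^b(\mc F)$ between bounded complexes of injectives are homotopy classes of maps. We conclude that there is a single algebra $A$, with identifications
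\[
\Hom_{D^b(\mc F)}(C(\la),C(\mu))=A\qquad\text{whenever $\mu$ interlaces $\la$}.
\]
They send $\eta$ to $1$, and they are compatible with composition whenever all three pairs involved are interlacing.

\smallskip
\emph{Step 3: normalizing the Pieri operators.}
For $\la\lessdot\mu$, let $f_{\mu\la}\in A$ correspond to the Pieri operator under $\phi_\la$ and $\phi_\mu$. As a morphism $C(\la)\to C(\mu)$, it is $\eta$ followed by the endomorphism $f_{\mu\la}$ of $C(\mu)$. By Theorem~\ref{thm:E}(a), this composition is surjective on cohomology, and hence so is the endomorphism. The cohomology functors of $C(\mu)$ take finite dimensional values, so the endomorphism is a quasi-isomorphism. Thus $f_{\mu\la}$ is a unit of $A$.

The Pieri operators commute around squares in $D^b(\mc F)$, so by Step~2 the units $f_{\mu\la}$ commute around squares in $A$. Lemma~\ref{lem:poset} then gives units $h_\la$ with $h_\mu f_{\mu\la}h_\la^{-1}=1$. Replacing $\phi_\la$ by $h_\la\phi_\la$, we may assume that every Pieri operator corresponds to $\eta$. Since $C(\la)$ consists of injectives, we can represent $\phi_\la$ by a map of complexes. These maps intertwine the Pieri operators with $\eta$ up to homotopy.

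\smallskip
\emph{Step 4: modules with a finite resolution.}
Suppose that $N$ has a finite resolution $N\to E^\bullet$ by finite direct sums of modules $E_v$. Then $H^\bullet_{I_p}(N)$ is diagonal, by Theorem~\ref{thm:E}(a). We can apply any complex in $\mc F$ to $E^\bullet$ and take the total complex. This gives quasi-isomorphisms
\[
\Hom_{\GL}(V_\la,\Gamma^\bullet\oo_SN)\longrightarrow\Psi_\la(E^\bullet)\overset{\phi_\la}{\longrightarrow}C(\la)(E^\bullet)\longleftarrow\bigoplus_{\sigma\in\Sigma_p}\big(N_{a_\sigma(\la)}\to N_{b_\sigma(\la)}\big),
\]
where the last complex is graded like $C(\la)$. The first map is a quasi-isomorphism because $\Gamma^\bullet$ is flat. The last is one because $e_u(E^\bullet)=(E^\bullet)_u$ resolves $N_u$.

By Step~3, the induced isomorphism on cohomology takes the Pieri operators on the left to the structure maps on the right. It is therefore an isomorphism of $S$--modules. It is natural in $N$, since morphisms of diagonal modules lift to their injective resolutions.

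\smallskip
\emph{Step 5: arbitrary modules.}
For integers $c\leq c'$, let $L$ be the finite poset of extended weights with entries in $[c,c']\cup\{\infty\}$. Let $\rho:\dom n\to L$ replace the entries smaller than $c$ by $c$, and those larger than $c'$ by $\infty$. For $v\in L$, we have $\rho(\la)\leq v$ if and only if $\la\leq v$. Hence the exact functor $\rho^*$ sends the indecomposable injective representations of $L$ to modules $E_v$. A finite dimensional representation of a finite poset has a finite resolution by finite sums of these injectives, so its pull-back is covered by Step~4.

If $c<x_n$ and $x_1\leq c'$, then $\K[\{\la\geq x\}]$ is the pull-back of $\K[\{u\in L:u\geq x\}]$. The morphisms between such modules are pull-backs as well. It follows that Step~4 covers all finitely presented representations of $\dom n$. Every representation is canonically a filtered colimit of finitely presented ones, and both sides of the formula commute with filtered colimits. The natural isomorphism therefore extends to all $N$.
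\end{proof}

We now return to arbitrary $m\geq n$. Fix $k,\alpha,\beta$ as in Section~\ref{subsec:bott}. The modules $D^i(N)$ are annihilated by $I_{k+1}$, so only the case $p\leq k$ is of interest.

\begin{theorem}\label{thm:main}
Let $1\leq p\leq k$, and let $N$ be a representation of $\dom k$ such that $D^a(N)=0$ for $a\neq i$. There is an isomorphism of equivariant $S$--modules, natural in $N$,
\[
H^j_{I_p}(D^i(N))\simeq\bigoplus_{\sigma\in\Sigma_p}\Big(D^{i+j-d(\sigma)}(N^0_\sigma)\oplus D^{i+j-d(\sigma)-1}(N^1_\sigma)\Big),
\]
where $\Sigma_p$ is taken inside $\mathfrak S_k$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:square} computes the modules $H^b_{I_p}(N)$ and shows that they are diagonal. We substitute the result into Proposition~\ref{prop:push}.
\end{proof}

The statement in the Introduction is the case $k=n$, $\alpha=0$, $i=0$ and $N=\K[\X]$. The hypothesis holds there because $\delta=0$ on partitions. By Lemma~\ref{lem:push}(c), the theorem covers every equivariant module whose constituents have a common core. For the same reason, it applies again to each summand on the right.

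\begin{remark}
Let $m=n$ and $N=S=\K[\{\la_n\geq0\}]$. The only non-zero terms in Theorem~\ref{thm:square} have $\eps=1$ and $\sigma\in U(n,p)$. They are the modules $\K[\{\la_{s+1}\leq s-n\}]$, with $s=\sigma(n)-1$. These are the quotients $Q_s$ of $S_{\det}$ from \cite{LR}. We thus recover, at the level of $S$--modules, the decomposition of $H^\bullet_{I_p}(S)$ found there.
\end{remark}

\section{Determinantal rings and their thickenings}\label{sec:appl}

In this section we derive the two applications stated in the Introduction. Recall the modules $R_s$ and the sets $\Lambda_s$ from (\ref{eq:Rs}), where $r\leq n$ and $r<m$.

\begin{theorem}\label{thm:rings}
For $1\leq p\leq t\leq r$, we have $H^j_{I_p}(R_t)\simeq\bigoplus_{s=0}^{p-1}R_s^{\oplus c_{s,j}}$ as equivariant $S$--modules, where
\[
\sum_jc_{s,j}\cdot q^j=q^{(t-p+1)^2+(t-s)(m+n-2r)}\cdot\binom{r-s}{t-s}_{q^2}\cdot\binom{t-s-1}{p-s-1}_{q^2}.
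\]
\end{theorem}

\begin{proof}
Take $k=r$, $\alpha=0$ and $\beta=0$, and let $\delta_s=(r-s)(m+n-2r)$. The numbers $\delta_s$ are distinct. For a convex set $\Y$, the module $D^{\delta_s}(\K[\Y])$ is therefore $R_s$ if $\Lambda_s\subseteq\Y$, and it is zero if $\Lambda_s\cap\Y=\emptyset$. We apply Theorem~\ref{thm:main} with $i=\delta_t$ and $N=\K[\X]$, where $\X=\Lambda_t$. When $t=r$, all conditions below that involve the index $t+1$ are omitted.

An extended weight $u$ belongs to $\X$ if and only if $u_t\geq t-r$ and $u_{t+1}\leq t-m$. So $\sigma$ can contribute only if $a_\sigma$ and $b_\sigma$ differ in position $t$ or $t+1$. There are two cases.
\begin{itemize}
\item $\Des(\sigma)=[p,t-1]$, which for $p=t$ means $\sigma=\mathrm{id}$. Then $\X^0_\sigma=\emptyset$, and $\X^1_\sigma$ is defined by $\la^\sigma_t<t-r$ and $\la^\sigma_{t+1}\leq t-m$.
\item $t<r$ and $\Des(\sigma)=[p,t]$. Then $\X^1_\sigma=\emptyset$, and $\X^0_\sigma$ is defined by $\la^\sigma_{t+1}\leq t-m$. By (\ref{eq:des}), this condition implies $\la^\sigma_t<t-r$.
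\end{itemize}
In both cases, the relevant set $\X^\eps_\sigma$ is given by the same two inequalities, and $d(\sigma)+\eps=2\ell(\sigma)+t-p+1$. For $\la\in\Lambda_s$, these inequalities say that $\sigma(t)>s$ and $\sigma(t+1)>s$. We get one copy of $R_s$, in degree $\delta_s-\delta_t+2\ell(\sigma)+t-p+1$, for each $\sigma\in\mathfrak S_r$ with
\[
\sigma(1)<\dots<\sigma(p)>\dots>\sigma(t)>s\qquad\text{and}\qquad s<\sigma(t+1)<\dots<\sigma(r).
\]

Factor $\sigma=\pi\tau$ as in the proof of Theorem~\ref{thm:J}, with $\tau\in\mathfrak S_t$. Then $\tau$ ranges over the elements of $U(t,p)$ with $\tau(t)>s$. Independently, $\pi$ ranges over the permutations that fix $1,\dots,s$ and increase on $[1,t]$ and on $[t+1,r]$. The sum of $q^{2\ell(\pi)}$ is $\binom{r-s}{t-s}_{q^2}$, and the sum over $\tau$ is given by (\ref{eq:unimodal}).
\end{proof}

\begin{remark}
Let $R=S/I_{r+1}$ and $p\leq r$. The largest $j$ with $H^j_{I_p}(R)\neq0$ occurs for $s=0$, and it equals $r(m+n-r)-p^2+1=\dim R-p^2+1$ (compare \cite{BS}). Applying the theorem twice shows that each $H^i_{I_1}(H^j_{I_p}(R))$ is a direct sum of copies of $R_0=H^{\dim R}_{I_1}(R)$. The numbers of copies are the Lyubeznik numbers of the ring defined by the $p\times p$ minors of a generic $(m+n-r)\times r$ matrix, which are listed in \cite{LR}.
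\end{remark}

\begin{theorem}\label{thm:surj}
Let $y$ be a partition with at most $n$ parts, let $c\geq0$, and let $x_i=\min(y_i,c)$. For all $j$ and all $1\leq p\leq n$, the natural map $H^j_{I_p}(S/I_y)\to H^j_{I_p}(S/I_x)$ is surjective.
\end{theorem}

\begin{proof}
Write $S/I_x=D^0(\X)$ and $S/I_y=D^0(\Y)$. By (\ref{eq:DEP}), an extended weight $u$ belongs to $\X$ if and only if $u_n\geq0$ and $u\not\geq x$, and similarly for $\Y$. The isomorphism in Theorem~\ref{thm:main} is natural, and the functors $D^i$ are exact. It therefore suffices to show that $\X^1_\sigma=\emptyset$ and $\X^0_\sigma\subseteq\Y^0_\sigma$ for all $\sigma\in\Sigma_p$. Let $a=a_\sigma(\la)$ and $b=b_\sigma(\la)$, so that $b=a[h]$ for some $h$.

If $b\in\X$, then $b\not\geq x$, and so $h<n$. It follows that $a_n=b_n\geq0$ and $a\not\geq x$, that is, $a\in\X$. Hence $\X^1_\sigma=\emptyset$.

Suppose that $a\in\X$ and $b\notin\X$. Then $a\in\Y$ and $b\geq x$, and $a_i<x_i\leq c$ for some $i\leq h$. For $i'>h$ we get $x_{i'}\leq b_{i'}=a_{i'}\leq a_i<c$, so $y_{i'}=x_{i'}$. Hence $b\geq y$, and $\la\in\Y^0_\sigma$.
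\end{proof}

\end{document}
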